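\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathbb{F}}
\newcommand\cU{\mathcal{U}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fm{\mathfrak{m}}
\DeclareMathOperator{\Kill}{Kill}
\DeclareMathOperator{\Lie}{Lie}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Ex}[Def]{Example}
\newtheorem{Rq}[Def]{Remark}

\begin{document}

\title{On compact presentations of an algebraic group over a local field of positive characteristic}
\author{Claude}
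\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the linear algebraic groups over a local field $k$ of characteristic $p>0$ whose group of rational points is compactly presented.
As in the theorem of Abels for $p$-adic fields, there are only two obstructions beyond compact generation: two opposite contraction groups surviving in an abelian quotient, and a large central extension.
When the relevant unipotent group is the exponential of a Lie algebra of class at most $p-2$, this becomes a finite computation: the criterion is that of Abels, with the second homology of the Lie algebra taken over $k^p$ instead of $k$.
It follows that Abels's criterion itself is false in positive characteristic.
The proofs rest on a theorem about the amalgam of the contraction subgroups of a unipotent group, valid for every $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

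Let $k$ be a non-Archimedean local field and $G$ a smooth affine algebraic $k$-group.
The group $G(k)$ is locally compact, and one would like to read its topological properties on $G$.
Loisel proved, in every characteristic, that $G(k)$ has a maximal compact subgroup exactly when the identity component $G^0$ is quasi-reductive, and that $G(k)$ is then compactly generated \cite[1.4.3 and 1.4.4]{Loisel}.
This leaves open which other groups are compactly generated.
It also raises the next question: which groups are \textbf{compactly presented}, that is, have a presentation with a compact generating set and relators of bounded length?

In characteristic zero, the first question was answered by Borel and Tits \cite[13.4]{BorelTits}.
The second one goes back to Kneser \cite{Kneser} and is answered in the monograph of Abels \cite{Abels}.
We deal with positive characteristic.
From now on, $k$ has characteristic $p>0$, its ring of integers is $\mathcal{O}_k$, and $\varpi$ is a uniformizer.

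\subsection{Compact generation}\label{sub:generation}

Both properties hold for a locally compact group if, and only if, they hold for a closed cocompact subgroup.
We first describe a convenient one.

Let $S$ be a maximal $k$-split torus of $G$ and $R$ the maximal $k$-split unipotent normal subgroup of $G^0$.
The quotient $G^0/R$ is quasi-reductive.
Choose a cocharacter of $S$ that is orthogonal to no root of $G^0/R$, and let $U \subset G^0$ be the preimage of the unipotent subgroup that it contracts.
Then $U$ is a $k$-split unipotent group normalised by $S$.
By Solleveld's work on quasi-reductive groups \cite{Solleveld}, the group $(G^0/R)(k)$ has an Iwasawa decomposition, and $S(k)$ is cocompact in its centraliser there.
Since $G^0(k) \to (G^0/R)(k)$ is onto and open, the closed subgroup $S(k) \ltimes U(k)$ is cocompact in $G(k)$.

\begin{Not}
Let $X$ be the character group of $S$.
For $N \geq 1$, let $A_N \subset S(k)$ be the cocompact lattice formed by the $\gamma(\varpi^N)$, where $\gamma$ is a cocharacter.
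For $\alpha \in X$ and $a \in A_1$, let $\langle \alpha,a \rangle$ be the valuation of $\alpha(a)$; we extend this pairing to $X \otimes \RR$.

A \textbf{ray} is an open half-line $\rho = \RR_{>0}\,\alpha$ of $X \otimes \RR$.
Its \textbf{root group} $U_\rho$ consists of the $u \in U(k)$ such that $a^j u a^{-j} \to 1$ for every $a \in A_1$ with $\langle \alpha,a \rangle > 0$.
We denote by $U^+$ the subgroup of $U(k)$ generated by the root groups, and by $V$ its closure.
\end{Not}

\begin{Prop}\label{prop:generation}
The group $G(k)$ is compactly generated if, and only if, $U(k)/V$ is compact.
\end{Prop}

This statement is elementary, but it already shows that weights alone cannot answer our questions.

\begin{Ex}
Let $f$ be an additive polynomial and let $U$ be the affine $3$-space with the law $(x,y,z)(x',y',z') = (x+x',\,y+y',\,z+z'+f(xy'))$.
Let $S = \mathbb{G}_m$ act with weights $1,-1,0$, and put $G = S \ltimes U$.
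Then $U(k)/V$ is the quotient of $k$ by the closure of $f(k)$.
It is trivial for $f = T$, and infinite discrete for $f = T - T^p$.
These two groups $G$ have the same Lie algebra, and only the first one is compactly generated.
\end{Ex}

\subsection{Compact presentation}

Over a $p$-adic field, with $\fu = \Lie(U)$, the theorem of Abels says that $G(k)$ is compactly presented if, and only if,
\begin{enumerate}
\item[(A1)] no segment joining two (possibly equal) weights of $H_1(\fu) = \fu/[\fu,\fu]$ contains $0$;
\item[(A2)] $0$ is not a weight of $H_2(\fu)$.
\end{enumerate}
Cornulier and Tessera \cite{CT17} reproved this theorem and added a bound on the Dehn function.

In positive characteristic, compact presentability is known for reductive groups \cite{Behr} and, through the buildings of \cite{Solleveld}, for quasi-reductive ones.
Groups with $U$ abelian are studied in \cite{CT10}, and the triangular groups of Abels in \cite{CT13,SantosRego}.
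To our knowledge, no general criterion was available.

\begin{Def}
A ray $\rho$ is \textbf{principal} if $U_\rho$ is not contained in the closure of the commutator subgroup of $V$.
\end{Def}

\begin{Thm}\label{thm:main}
Let $G$ be a smooth affine algebraic group over a local field $k$ of characteristic $p>0$.
The group $G(k)$ is compactly presented if, and only if, the following conditions hold:
\begin{enumerate}
\item[(i)] the group $U(k)/V$ is compact;
\item[(ii)] two opposite rays are never both principal;
\item[(iii)] for no $N \geq 1$ does $A_N \ltimes V$ have a compactly generated locally compact central extension whose kernel is an infinite discrete $\FF_p$-vector space.
\end{enumerate}
It is enough to check (iii) for the integer $N$ of Theorem \ref{thm:amalgam}.
\end{Thm}

The last condition only matters when two weights are opposite up to a power of the Frobenius map.

\begin{Cor}\label{cor:nonresonant}
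Assume that there is no relation $p^a \alpha + p^b \beta = 0$ between nonzero weights $\alpha,\beta$ of $S$ in $\Lie(U)$.
Then $G(k)$ is compactly presented if, and only if, (i) and (ii) hold.
\end{Cor}

\begin{Rq}
We do not reduce (iii) to an algebraic condition for every group: this is done in Corollary \ref{cor:nonresonant} and in Theorem \ref{thm:Lie} below.
Example \ref{ex:wound} shows that a general answer has to involve wound unipotent groups, and that it can depend neither on the Lie algebra alone nor on $G_{\overline{k}}$ and its torus alone.
\end{Rq}

\subsection{Groups of Lie type}

Let $\fu$ be a finite-dimensional $X$-graded nilpotent Lie algebra over $k$, of class less than $p$.
The Campbell--Hausdorff formula turns it into a unipotent group $\exp(\fu)$ on which $S$ acts.
We say that $U$ is \textbf{of Lie type} if it is $S$-equivariantly isomorphic to $\exp(\fu)$ with $\fu$ of class at most $p-2$.
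For instance, a split solvable group over $\mathbb{Q}$ gives groups of Lie type by reduction modulo almost every prime.

Since $[k:k^p] = p$, we may regard $\fu$ as a finite-dimensional Lie algebra over $k^p$.
We denote its homology by $H_*(\fu/k^p)$, and a subscript $0$ indicates the part of weight zero.

\begin{Thm}\label{thm:Lie}
Assume that $U = \exp(\fu)$ is of Lie type.
The group $G(k)$ is compactly presented if, and only if, (A1) holds and $H_2(\fu/k^p)_0 = 0$.
\end{Thm}

The \textbf{Killing module} $\Kill(\fu)$ is the quotient of the symmetric square of $\fu$ over $k$ by the span of the elements $[x,y]\cdot z - x \cdot [y,z]$.
It is dual to the space of invariant symmetric bilinear forms.

\begin{Cor}\label{cor:Killing}
Assume that $U = \exp(\fu)$ is of Lie type.
If (A1) and (A2) hold and $\Kill(\fu)_0 = 0$, then $G(k)$ is compactly presented.
The converse is true when the graded Lie algebra $\fu$ is defined over $k^p$, for instance over a finite field.
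\end{Cor}

In characteristic zero, the vanishing of $\Kill(\fu)_0$ is the hypothesis under which \cite{CT17} improves the bound on the Dehn function from cubic to quadratic.
In characteristic $p$, it decides whether there is a compact presentation at all.
In Example \ref{ex:second}, a single group scheme is compactly presented over all $p$-adic fields, and over no local field of characteristic at least $5$.

\subsection{Use of amalgams}

For an open half-space $C$ of $X \otimes \RR$ bounded by a linear hyperplane, let $U_C$ be the subgroup of $U(k)$ generated by the $U_\rho$ with $\rho \subset C$.
Let $\Gamma$ be the quotient of the free product of the root groups by the relations that hold in the various $U_C$.
The group $S(k)$ acts on $\Gamma$, and there is an equivariant surjection $\pi : \Gamma \to U^+$.
Let $Z \subset \Gamma$ be the preimage of the subgroup of $U^+$ fixed by $S(k)$.

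\begin{Thm}\label{thm:amalgam}
Assume that two opposite rays are never both principal.
Then the kernel of $\pi$ is central in $\Gamma$.
Moreover, there is an integer $N \geq 1$ such that $s^N$ acts trivially on $Z$ for every $s \in S(k)$.
\end{Thm}

The idea of studying $\Gamma$ is due to Abels, who proved the centrality in characteristic zero; see also \cite{CT17}.
Those proofs use the grading of the Lie algebra and the Malcev correspondence.
Here a commutator of elements of weights $\alpha$ and $\beta$ may have components of weights $p^a\alpha + p^b\beta$, so only rays make sense, and the abstract subgroups that occur need not be algebraic.
We therefore replace the grading by a decomposition of arbitrary $S(k)$-stable subgroups (Lemma \ref{lem:decomposition}), and we study $\Gamma$ one line of $X \otimes \RR$ at a time.

Some other ideas are borrowed.
Lemma \ref{lem:line} follows Steinberg's proof of the centrality of $K_2$ \cite{Steinberg}.
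The necessity of (ii) is an argument of Bieri and Strebel \cite{BieriStrebel}, adapted to locally compact groups in \cite{Abels}.
The relation between cocycles, invariant forms and differentials used in Section \ref{sec:Lie} comes from the theory of current algebras \cite{KasselLoday,NeebWagemann}, and appears in characteristic zero in \cite{CT17}.

\section{Root groups}

\subsection{Subgroups normalised by the torus}

The split solvable group $SU$ is trigonalisable \cite[15.4]{Borel}.
We may thus assume that $S$ consists of diagonal matrices and that $U(k)$ is a closed subgroup of $\cU = 1 + \fn$, where $\fn$ is the algebra of strictly upper triangular $n \times n$ matrices over $k$.
The groups $\cU^i = 1 + \fn^i$ form a central series, with $\cU^n = 1$.

The algebra $\fn$ is graded by $X$.
Let $\Phi$ be the finite set of rays that contain one of its weights.
If $C \subset X \otimes \RR$ is closed under addition, then $\cU_C = 1 + \bigoplus_{\alpha \in C} \fn_\alpha$ is a closed subgroup.
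It is normalised by $\cU_{C'}$ whenever $C' + C \subset C$.
For a subgroup $H$ of $\cU$, we put $H_C = H \cap \cU_C$.
This applies to a \textbf{direction} $\delta$, by which we mean a ray of $\Phi$ or $\{0\}$.
Note that $U(k)_\rho$ is the root group $U_\rho$, and that $\cU_0$ is the fixed subgroup of $S(k)$.
A subgroup is called \textbf{stable} if $S(k)$ normalises it; no topological condition is imposed.

Let $\Lambda = \ZZ[S(k)]$.
A character $\alpha$ defines a ring homomorphism $\Lambda \to k$, whose kernel we denote by $\fm_\alpha$.

\begin{Lem}\label{lem:ideals}
The ideal $\fm_\alpha$ is maximal.
If $\alpha \neq 0$, the image of $\Lambda$ in $k$ is a field $k^{p^a}$, and $\fm_\alpha \neq \fm_\beta$ for every $\beta$ outside the ray of $\alpha$.
\end{Lem}

\begin{proof}
For $\alpha = 0$, the image is $\FF_p$.
Otherwise $\alpha(S(k))$ is the group of $m$-th powers in $k^\times$ for some $m = p^a m_0$, with $m_0$ prime to $p$.
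The $m_0$-th powers include $1 + \varpi\mathcal{O}_k$ and $\varpi^{-m_0}$, so they generate the ring $k$.
Hence the image is $k^{p^a}$.

Choose a cocharacter $\gamma$ whose pairings with $\alpha$ and $\beta$ are $e > 0$ and $-e' \leq 0$.
By Hensel's lemma and the additivity of Frobenius, $1 + \varpi^e = u^e$ for some unit $u$.
The element $\gamma(u) - 1 - \gamma(\varpi)$ of $\Lambda$ lies in $\fm_\alpha$.
Its image under $\beta$ is $u^{-e'} - 1 - \varpi^{-e'}$, which is nonzero.
\end{proof}

\begin{Lem}\label{lem:decomposition}
Let $H$ be a stable subgroup of $\cU$.
For any ordering of the directions, the product map $\prod_\delta H_\delta \to H$ is bijective.
It is a homeomorphism for $H = \cU$.
\end{Lem}

\begin{proof}
Fix $\delta$.
By Lemma \ref{lem:ideals} and the Chinese remainder theorem, some $\theta = \sum_j n_j s_j \in \Lambda$ acts on $\fn_\alpha$ as $1$ if $\alpha \in \delta$, and as $0$ otherwise.
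Define a map $\Theta : \cU \to \cU$ by $\Theta(h) = \prod_j s_j h^{n_j} s_j^{-1}$.
It preserves every stable subgroup.
On $\cU^i/\cU^{i+1}$, it induces the projection onto the part of direction $\delta$.

Since $\cU^i$ is central modulo $\cU^{i+1}$, we get $\Theta(\cU_\delta\,\cU^i) \subset \cU_\delta\,\cU^{i+1}$.
Thus $\Theta^n$ takes its values in $\cU_\delta$.
If $h \in H \cap \cU^i$, then $\Theta^n(h)$ lies in $H_\delta \cap \cU^i$, and its class modulo $\cU^{i+1}$ is the part of direction $\delta$ of the class of $h$.
Hence the image of $H \cap \cU^i$ in $\cU^i/\cU^{i+1}$ is the direct sum of the images of the $H_\delta \cap \cU^i$.

Bijectivity follows by induction along the central series.
For $H = \cU$, this induction gives the inverse map by polynomial formulas with integer coefficients.
\end{proof}

Once an ordering is chosen, we call the factors of an element its \textbf{components}.
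The lemma has the following consequences, which we use freely.
A stable subgroup contains the components of its elements.
If $H' \subset H$ are stable and $H/H'$ is an abelian group, then $H/H' = \bigoplus_\delta H_\delta/H'_\delta$.
The group $U_C$ of the introduction is $U(k) \cap \cU_C$.

\begin{Lem}\label{lem:closed}
A $\sigma$-compact stable subgroup $H$ of $\cU_\rho$ is closed.
\end{Lem}

\begin{proof}
Put $H^i = H \cap \cU^i$.
We assume that $H^{i+1}$ is closed and prove that $H^i$ is closed.

The $\Lambda$-module $(\fn^i/\fn^{i+1})_\rho$ is semisimple.
Each isotypic component is a finite-dimensional topological vector space over a local field $\Lambda/\fm_\alpha$; here we use that an isomorphism between two non-Archimedean local fields is automatically continuous.
Hence all submodules are closed, and so is the image $I$ of $H^i$.

By Baire's theorem, some compact subset $Q$ of $H^i$ maps onto a neighbourhood of $0$ in $I$.
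Then $QH^{i+1}$ is closed in $\cU$ and is a neighbourhood of $1$ in $H^i$.
So the subgroup $H^i$ is locally closed, hence closed.
\end{proof}

\begin{Cor}\label{cor:principal}
A ray $\rho$ is principal if, and only if, $U_\rho \not\subset [U^+,U^+]$.
\end{Cor}

\begin{proof}
The group $H = [U^+,U^+]$ is stable, $\sigma$-compact, and dense in the closure of $[V,V]$.
By Lemma \ref{lem:decomposition}, its closure is the product of the closures of the $H_\delta$.
By Lemma \ref{lem:closed}, $H_\rho$ is closed.
\end{proof}

\subsection{Proof of the criterion for compact generation}

\begin{proof}[Proof of Proposition \ref{prop:generation}]
The group $U(k)_0$ normalises all root groups.
By Lemma \ref{lem:decomposition}, $V$ is therefore normal in $U(k)$ and $S(k)$ acts trivially on $U(k)/V$.
If $G(k)$ is compactly generated, so is $U(k)/V$, being a quotient of $S(k) \ltimes U(k)$.
Every compact subset of $\cU$ lies in a compact subgroup, so $U(k)/V$ is compact.

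Conversely, if $U(k)/V$ is compact, then $A_N \ltimes V$ is cocompact in $G(k)$ for every $N$.
Let $\Omega$ be a compact open subgroup of $V$.
The subgroup generated by $A_N$ and $\Omega$ contains the root groups and is closed, so it is $A_N \ltimes V$.
\end{proof}

\section{The amalgam of the contraction subgroups}

The map $\pi$ is injective on the image of each $U_C$ in $\Gamma$.
We regard the $U_C$ and the root groups as subgroups of both $\Gamma$ and $\cU$.
Two rays that are not opposite lie in a common open half-space, so the corresponding root groups lie in a common $U_C$.

\subsection{Subgroups attached to a line}

\begin{Not}
A \textbf{line} is a line of $X \otimes \RR$ containing a ray of $\Phi$.
For a line $\ell$, let $\Gamma_\ell$ be the subgroup of $\Gamma$ generated by the two root groups $U_\rho$ with $\rho \subset \ell$, and $\Gamma^\ell$ the subgroup generated by all the other root groups.
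Put $K = \ker \pi$, and
\[
Z_\ell = Z \cap \Gamma_\ell, \qquad K_\ell = K \cap \Gamma_\ell .
\]
We say that $g \in \Gamma$ \textbf{acts through $\pi$} on a subgroup $H$ of some $U_C$ if $g$ normalises $H$ and induces on it the same automorphism as $\pi(g)$.
\end{Not}

\begin{Lem}\label{lem:line}
Let $\ell$ be a line.
\begin{enumerate}
\item[(1)] The group $Z_\ell$ acts through $\pi$ on every $U_\rho$ with $\rho \not\subset \ell$.
\item[(2)] The groups $\Gamma^\ell$ and $K_\ell$ are normal in $\Gamma$ and centralise each other.
\item[(3)] If $\rho \subset \ell$ is not principal, then $U_\rho \subset \pi(\Gamma^\ell)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $P$ be an open half-plane bounded by $\ell$, and $\rho \subset \ell$ a ray.
The finitely many rays of $\Phi$ contained in $P$ lie, together with $\rho$, in an open half-space.
So $U_P = U(k) \cap \cU_P$ is a subgroup of $\Gamma$ on which $U_\rho$ acts through $\pi$.
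The same holds for $-\rho$, hence the whole of $\Gamma_\ell$ acts on $U_P$ through $\pi$.
The groups $U_P$ generate $\Gamma^\ell$, and $\cU_0$ normalises each $\cU_\rho$.
This gives (1) and (2).

(3) The nilpotent group $U^+/\pi(\Gamma^\ell)$ is generated by the images of $U_\rho$ and $U_{-\rho}$.
By Corollary \ref{cor:principal}, the first one lies in its commutator subgroup, so the second one generates it.
Thus, for $u \in U_\rho$, there is $v \in U_{-\rho}$ with $uv \in \pi(\Gamma^\ell)$.
This group is stable, so it contains the component $u$.
\end{proof}

\begin{Lem}\label{lem:nilpotent}
The group $\Gamma' = \Gamma/\prod_\ell K_\ell$ is nilpotent.
\end{Lem}

\begin{proof}
We work in $\Gamma'$, where $\pi$ is injective on each $U_C$ and on each $\Gamma_\ell$.
By this injectivity and Lemma \ref{lem:line}(1), every $Z_\ell$ acts through $\pi$ on every root group.
Let $\Gamma'_i$ be the subgroup generated by the elements of the $U_\rho$ and of the $Z_\ell$ whose image lies in $\cU^i$.
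Then $\Gamma'_1 = \Gamma'$ and $\Gamma'_n = 1$.

Let $x$ belong to a root group $U_\rho$, and let $y$ be one of the given generators of $\Gamma'_i$.
It suffices to check that $[x,y] \in \Gamma'_{i+1}$.
If $y \in Z_\ell$, then $[x,y] \in U_\rho \cap \cU^{i+1}$.
If $y$ lies in a root group, then $x$ and $y$ lie in a group $H$ equal to some $U_C$ or some $\Gamma_\ell$.
Lemma \ref{lem:decomposition}, applied to $\pi(H) \cap \cU^{i+1}$, writes $[x,y]$ as a product of generators of $\Gamma'_{i+1}$.
\end{proof}

\subsection{Removing one line}

The next proposition is the key point.

\begin{Prop}\label{prop:removing}
Let $\ell$ be a line containing a non-principal ray.
Then $Z$ is generated by the groups $Z_{\ell'}$ with $\ell' \neq \ell$.
\end{Prop}

\begin{proof}
Since $K_{\ell'} \subset Z_{\ell'}$, we may work in $\Gamma'' = \Gamma/\prod_{\ell' \neq \ell} K_{\ell'}$.
Let $\Delta$ be the image of $\Gamma^\ell$, and $Y \subset \Delta$ the subgroup generated by the images of the $Z_{\ell'}$ with $\ell' \neq \ell$.
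We have to show that an element of $\Gamma''$ with image in $\cU_0$ lies in $Y$.

In $\Gamma''$, the map $\pi$ is injective on each $U_C$ and on each $\Gamma_{\ell'}$ with $\ell' \neq \ell$.
Hence $Y$ acts through $\pi$ on every root group.
By Lemmas \ref{lem:line}(2) and \ref{lem:nilpotent}, $\Delta$ is a central extension of a subgroup of $\Gamma'$, so it is nilpotent.
Let $(\Delta_i)_{i \geq 1}$ be its lower central series, and put $N_i = \pi(\Delta_i)$.
All these groups are preserved by $S(k)$.
Call an element of $\Gamma''$ \textbf{homogeneous} if it lies in $Y$ or in a root group.

\medskip
\textbf{First step:} the group $\Delta_i$ is generated, modulo $\Delta_{i+1}$, by its homogeneous elements.

This is clear for $i=1$; assume it for $i$.
Then $\Delta_{i+1}$ is generated modulo $\Delta_{i+2}$ by commutators $[x,y]$, where $x \in U_\rho$ for some $\rho \not\subset \ell$, and $y \in \Delta_i$ is homogeneous.
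If $y \in Y$, then $[x,y]$ lies in $U_\rho$.
Otherwise $x$ and $y$ lie in a group $H$ equal to some $U_C$, or to $\Gamma_{\ell'}$ where $\ell' \neq \ell$ is the line of $\rho$.
The map $\pi$ is injective on $H$.
Lemma \ref{lem:decomposition}, applied to $\pi(H \cap \Delta_{i+1})$, writes $[x,y]$ as a product of homogeneous elements of $\Delta_{i+1}$.

Since $\Delta_i/\Delta_{i+1}$ is abelian, every $g \in \Delta_i$ can therefore be written
\begin{equation}\label{eq:normal}
g = \Big( \prod_{\rho \in \Phi} u_\rho \Big)\, y\, g', \qquad
u_\rho \in U_\rho \cap \Delta_i,\quad y \in Y \cap \Delta_i,\quad g' \in \Delta_{i+1}.
\end{equation}

\medskip
\textbf{Second step:} for every $i$, the following statements hold.
\begin{enumerate}
\item[(a$_i$)] An element of a root group whose image lies in $N_i$ belongs to $\Delta_i$.
\item[(b$_i$)] An element of $\Delta_i$ whose image lies in $\cU_0$ belongs to $Y$.
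\end{enumerate}

They are trivial when $\Delta_i = 1$; assume them for $i+1$.
Recall that $N_i/N_{i+1}$ is the direct sum of its parts of direction $\delta$.

Let $u \in U_\rho$ have its image in $N_i$.
Choose $g \in \Delta_i$ with $\pi(g) = \pi(u)$, and write it as in \eqref{eq:normal}.
Comparing the parts of direction $\rho$ gives $\pi(u_\rho^{-1}u) \in N_{i+1}$.
By (a$_{i+1}$), we get $u_\rho^{-1}u \in \Delta_{i+1}$, so $u \in \Delta_i$.

Now let $g \in \Delta_i$ have its image in $\cU_0$, and write it as in \eqref{eq:normal}.
Comparing the parts of nonzero direction gives $\pi(u_\rho) \in N_{i+1}$ for all $\rho$, so $u_\rho \in \Delta_{i+1}$ by (a$_{i+1}$).
Then $y^{-1}g$ lies in $\Delta_{i+1}$ and has its image in $\cU_0$.
It belongs to $Y$ by (b$_{i+1}$), and so does $g$.

\medskip
\textbf{Third step:} conclusion.

Let $\rho \subset \ell$ be a non-principal ray.
By Lemma \ref{lem:line}(3) and (a$_1$), we have $U_\rho \subset \Delta$.
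Hence $\Gamma'' = \Delta\, U_{-\rho}$.
Let $g = dv$, with $d \in \Delta$ and $v \in U_{-\rho}$, have its image in $\cU_0$.
The stable group $N_1$ contains $\pi(d) = \pi(g)\,\pi(v)^{-1}$, so it contains the component $\pi(v)^{-1}$.
By (a$_1$), we get $v \in \Delta$.
Thus $g \in \Delta$, and $g \in Y$ by (b$_1$).
\end{proof}

\subsection{Proof of the centrality theorem}

\begin{proof}[Proof of Theorem \ref{thm:amalgam}]
By assumption, Proposition \ref{prop:removing} applies to every line $\ell$.
Together with Lemma \ref{lem:line}(1), it shows that $Z$ acts through $\pi$ on the root groups of $\ell$.
Hence $K \subset Z$ centralises every root group, and is central.
So $\Gamma$ is nilpotent.
It is generated by elements whose orders divide a fixed power of $p$, so its exponent is a power of $p$.

For $s \in S(k)$, the map $d_s : z \mapsto s(z)z^{-1}$ is a homomorphism from $Z$ to $K$.
Let $M_\ell \subset K_\ell$ be the $\Lambda$-module generated by all the $d_s(Z_\ell)$, and put $M = \sum_\ell M_\ell$.
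By Proposition \ref{prop:removing}, $M$ contains every $d_s(Z)$, and
\[
M_\ell \subset \sum_{\ell' \neq \ell} M_{\ell'} \qquad \text{for every line } \ell .
\]

Let $S_\ell \subset S(k)$ be the kernel of a primitive character lying on $\ell$.
It acts trivially on $\Gamma_\ell$, hence on $M_\ell$.
There is an integer $N_0 \geq 1$ such that every $N_0$-th power of $S(k)$ lies in $S_\ell S_{\ell'}$, for all pairs of distinct lines.
Let $s$ be such a power, and fix $\ell$.
For each $\ell' \neq \ell$, choose $s_{\ell'} \in S_{\ell'}$ congruent to $s$ modulo $S_\ell$.
If $e$ is the number of these lines, then $(s-1)^e$ acts on $M_\ell$ as $\prod_{\ell' \neq \ell}(s_{\ell'}-1)$, which annihilates $\sum_{\ell' \neq \ell} M_{\ell'}$.
Thus $(s-1)^e M = 0$.

The exponent of $M$ is a power $q$ of $p$.
Hence there is a power $q'$ of $p$, independent of $s$, such that $t = s^{q'}$ acts trivially on $M$.
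Then $d_{t^q}(z) = d_t(z)^q = 1$ for all $z \in Z$.
We can take $N = N_0 q q'$.
\end{proof}

\section{Compact presentation}

\subsection{Bounded presentations}

We use the following standard facts, for which we refer to \cite[8.A]{CornulierHarpe}.
A compactly presented group has a presentation with relators of bounded length on any compact generating set.
If $H$ is compactly generated and $H/D$ is compactly presented, then the closed normal subgroup $D$ is normally generated by a compact subset.
Conversely, if $H$ is compactly presented and $D$ is normally generated by a compact subset, then $H/D$ is compactly presented.

Fix $N \geq 1$, put $A = A_N$ and $B = A \ltimes V$, and let $a_1,\dots,a_r$ be a basis of $A$.
Let $\Omega$ be the group of matrices of $V$ with entries in $\mathcal{O}_k$.
It is compact and open in $V$.
The components of an integral matrix are integral, so $\Omega = \prod_\delta \Omega_\delta$.
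The group $B$ is generated by $\Omega$ and the $a_i^{\pm 1}$.

For $L \geq 4$, let $B_L$ be the group on these generators whose relators are all the words of length at most $L$ that are trivial in $B$.
Thus $B$ is compactly presented if, and only if, $B_L \to B$ is injective for some $L$.
We have $B_L = A \ltimes E_L$, where $E_L$ is generated by the $A$-conjugates of $\Omega$.

The group $\Omega$ embeds in $B_L$, and conjugation by $a_i^{\pm 1}$ maps an open subgroup of $\Omega$ continuously into $\Omega$.
So there is a group topology on $B_L$ for which $\Omega$ is an open subgroup.
For this topology, $B_L$ is locally compact and compactly generated, and the kernel $D_L$ of $B_L \to B$ is discrete.

The group $\Omega_0$ normalises every $U_\rho$ and every $U_C$, so it acts on $\Gamma$.

\begin{Lem}\label{lem:cover}
For $L$ large enough, there is a surjective $A$-equivariant homomorphism $\Gamma \rtimes \Omega_0 \to E_L$, compatible with the maps to $V$.
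If $U^+ = V$ and $\pi$ is injective, then $B$ is compactly presented.
\end{Lem}

\begin{proof}
There are finitely many distinct groups $U_C$.
For each of them, choose $a \in A$ such that $a$ and all the $aa_i$ pair positively with the weights of $\fn$ lying in $C$.
These elements conjugate $\Omega_C$ into itself.
For $L$ large, the corresponding relations hold in $B_L$.

Given $x \in U_C$, choose $j \geq 0$ such that $x' = a^j x a^{-j}$ lies in $\Omega_C$, and send $x$ to the element $a^{-j}x'a^j$ of $B_L$.
This defines a homomorphism $U_C \to E_L$ extending the inclusion of $\Omega_C$.
It commutes with $a$ and with the $aa_i$, hence with $A$.
Two such maps agree on a common root group $U_\rho$, because they are equivariant and agree on $\Omega_\rho$.
We get an equivariant homomorphism $\Gamma \to E_L$.

In $B_L$, the group $\Omega_0$ commutes with $A$ and acts on $\Omega_\rho$ as it does in $B$.
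So it acts on the image of $U_\rho$ as it does in $B$, and the homomorphism extends to $\Gamma \rtimes \Omega_0$.
The image of the extension is $A$-invariant and contains $\Omega = \prod_\delta \Omega_\delta$, so it is $E_L$.

Assume that $U^+ = V$.
Then $V$ is the increasing union of compact sets $Q_j$, where $Q_j$ is the set of products of $j$ elements $axa^{-1}$ with $x \in \bigcup_\rho \Omega_\rho$ and $a \in A$ of length at most $j$.
By Baire's theorem, one of them has nonempty interior, so a larger one contains $\Omega$.
The relations expressing this inclusion have bounded length.
Hence $\Gamma \to E_L$ is onto for $L$ large.
If $\pi$ is injective, it follows that $E_L \to V$ is injective.
\end{proof}

\subsection{Proof of the main theorem}

By Proposition \ref{prop:generation}, we may assume that (i) holds.
Then each group $B = A_N \ltimes V$ is compactly presented if, and only if, $G(k)$ is.

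\subsubsection*{The conditions are necessary}

Assume that $B$ is compactly presented.
The kernel of a compactly generated central extension of $B$ is compactly generated.
If this kernel is a discrete $\FF_p$-vector space, it is finite.
This gives (iii).

Suppose now that $\rho$ and $-\rho$ are both principal, and choose $L$ such that $E_L = V$.
Let $V'$ be the closure of $[V,V]$, and let $\varphi_\pm$ be the projection of $V$ onto the summand $U_{\pm\rho}/V'_{\pm\rho}$ of $V/V'$.
Choose $\alpha \in \rho$, put $\chi(a) = \langle \alpha,a \rangle$, and let $c = L \max_i |\chi(a_i)|$.

Let $Q_+$ be the quotient of $U_\rho/V'_\rho$ by the union of the groups $\varphi_+(a\Omega a^{-1})$ with $\chi(a) \geq -c$.
These groups decrease as $\chi(a)$ increases, so their union is the image of a single $a\Omega_\rho a^{-1}$.
The group $Q_+$ is nontrivial.
Indeed, otherwise every $A$-conjugate of $\Omega_\rho$ would map onto $U_\rho/V'_\rho$; as these conjugates are arbitrarily small, $V'_\rho$ would be dense in $U_\rho$, hence equal to it.
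In the same way, the quotient $Q_-$ of $U_{-\rho}/V'_{-\rho}$ by the union of the $\varphi_-(a\Omega a^{-1})$ with $\chi(a) \leq c$ is nontrivial.
Let $\psi_\pm : V \to Q_\pm$ be the resulting homomorphisms.

The group $E_L$ has a presentation whose generators are the symbols $(a,x) \in A \times \Omega$, standing for $axa^{-1}$, and whose relators are the $A$-conjugates of those of $B_L$.
In each relator, all symbols satisfy $|\chi(a) - \chi(a_0)| \leq c$ for a common $a_0 \in A$.
Send $(a,x)$ to the element $\psi_+(axa^{-1})\,\psi_-(axa^{-1})$ of the free product $Q_+ * Q_-$.
If $\chi(a_0) \geq 0$, then $\psi_+$ is trivial on all symbols of the relator, which is therefore sent to $\psi_-(1) = 1$.
The case $\chi(a_0) \leq 0$ is symmetric.

We get a homomorphism $V = E_L \to Q_+ * Q_-$.
It is onto, since $U_{\pm\rho}$ maps onto $Q_\pm$.
But a free product of two nontrivial groups is not nilpotent.
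This contradiction proves (ii).

\subsubsection*{The conditions are sufficient}

Assume (ii), let $N$ be given by Theorem \ref{thm:amalgam}, and assume (iii) for this $N$.
Choose $L$ as in Lemma \ref{lem:cover}, and write $E = E_L$ and $D = D_L$.

The group $\Omega_0$ acts nilpotently on each root group, hence on the abelianisation of the nilpotent group $\Gamma$, hence on all the quotients of its lower central series.
So $\Gamma \rtimes \Omega_0$ is nilpotent, and its exponent is a power of $p$.
The same is true of its quotient $E$.

The kernel of $\Gamma \rtimes \Omega_0 \to V$ is contained in $Z \rtimes \Omega_0$, on which $A$ acts trivially.
So $A$ centralises $D$, and $[B_L,D] = [E,D]$.
The quotient of $B_L$ by $[E,D]D^p$ is a compactly generated central extension of $B$ by the discrete $\FF_p$-vector space $D/[E,D]D^p$.
By (iii), this vector space is finite.

Let $D_1 \subset D$ be the normal closure in $B_L$ of a finite set mapping onto it, and put $\overline{D} = D/D_1$.
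The abelian group $\overline{D}/[E,\overline{D}]$ is $p$-divisible, and its exponent is a power of $p$, so it is trivial.
Since $E$ is nilpotent, $\overline{D}$ is trivial.
Thus $B$ is obtained from $B_L$ by adding finitely many relators, and it is compactly presented.
This proves Theorem \ref{thm:main}.\qed

\subsection{Groups without opposite weights up to Frobenius}

\begin{Lem}\label{lem:resonance}
Let $\alpha,\beta$ be nonzero characters and $N \geq 1$.
Assume that $\Lambda/\fm_\alpha \otimes_\ZZ \Lambda/\fm_\beta$, with the diagonal action, has a nonzero quotient on which the $N$-th powers of $S(k)$ act trivially.
Then $p^a\alpha + p^b\beta = 0$ for some $a,b \geq 0$.
\end{Lem}

\begin{proof}
The largest such quotient is a ring, so it maps to a field $F$.
We get embeddings $\sigma,\tau$ of the fields $\alpha(\Lambda)$ and $\beta(\Lambda)$ into $F$, with $\sigma(\alpha(s)^N)\,\tau(\beta(s)^N) = 1$ for all $s \in S(k)$.
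Hence a cocharacter orthogonal to $\alpha$ is orthogonal to $\beta$, and these two characters are proportional.

Choose a cocharacter $\gamma$ whose pairings with $N\alpha$ and $N\beta$ are $p^b m > 0$ and $-p^a m'$, with $m$ and $m'$ prime to $p$.
Put $x = \sigma(\varpi^{p^b})$ and $y = \tau(\varpi^{p^a})$.
Taking $s = \gamma(\varpi)$ and $s = \gamma(1+\varpi)$ gives
\[
x^m = y^{m'}, \qquad (1+x)^m = (1+y)^{m'} .
\]
As $x$ is transcendental over $\FF_p$, some valuation $v$ of $F$ satisfies $v(x) > 0$.
If $m' < 0$, the first equation gives $v(y) < 0$, which contradicts the second one.
So $m' > 0$ and $v(y) > 0$.
Subtracting $1$ from the second equation gives $v(x) = v(y)$.
Hence $m = m'$, which is the desired relation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonresonant}]
Assume (i) and (ii), and let $N$ be given by Theorem \ref{thm:amalgam}.
The algebraic group $U$ has an $S$-invariant central series with smooth connected $p$-torsion quotients.
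By \cite[B.4.3]{CGP}, each quotient is the product of a group fixed by $S$ and of a vector group with a linear action and nonzero weights.
So $\Gamma$ has a finite $S(k)$-invariant central series with two kinds of quotients: the modules $\Lambda/\fm_\alpha$, where $\alpha$ is a nonzero weight of $\Lie(U)$, and modules fixed by the $N$-th powers of $S(k)$.

Choose an $N$-th power $s$ such that $\alpha(s) \neq 1$ for all these weights.
Then $s-1$ is bijective on the quotients of the first kind, and zero on the others.
Hence the $i$-th quotient of the lower central series of $\Gamma$ splits as $R_i \oplus F_i$, where $R_i$ is filtered by modules of the first kind and $F_i$ by modules of the second kind.

We have $F_1 = 0$, since the root groups generate $\Gamma$.
If $F_{i-1} = 0$, the commutator map makes $F_i$ a quotient of $R_1 \otimes R_{i-1}$, so $F_i = 0$ by Lemma \ref{lem:resonance}.
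Therefore $s$ fixes no nontrivial element of $\Gamma$, and $Z = 1$.
Thus $\pi$ is injective, and $U^+ = \prod_\rho U_\rho$ is closed.
Lemma \ref{lem:cover} concludes the proof.
\end{proof}

\section{Groups of Lie type}\label{sec:Lie}

In this section, $U = \exp(\fu)$, where $\fu$ has class at most $p-2$.
We use the Lazard correspondence \cite{Lazard} between nilpotent $p$-groups and nilpotent $p$-torsion Lie rings of class less than $p$.
It matches subgroups with subrings, commutator subgroups with derived subrings, and centres with centres.

The root group $U_\rho$ is the exponential of $\bigoplus_{\alpha \in \rho} \fu_\alpha$, and $U^+ = V$ is the exponential of the $k$-subalgebra generated by the spaces of nonzero weight.
So (i) is equivalent to $U^+ = U(k)$, and to $H_1(\fu)_0 = 0$.
The principal rays are those that contain a weight of $H_1(\fu)$.
Hence (i) and (ii) together are equivalent to (A1), which we assume from now on.

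\subsection{Cocycles and invariant forms}

An \textbf{additive cocycle} is an alternating bi-additive map $\omega$ from $\fu \times \fu$ to an abelian group such that
\[
\omega([x,y],z) + \omega([y,z],x) + \omega([z,x],y) = 0 .
\]
For $f \in k$, put $\omega_f(x,y) = \omega(fx,y) - \omega(x,fy)$.

\begin{Lem}\label{lem:forms}
Let $\omega$ be an additive cocycle such that all the $\omega_f$ vanish on $\fu_\alpha \times \fu_\beta$ whenever $\alpha + \beta \neq 0$.
Then each $\omega_f$ factors through an additive map defined on $\Kill(\fu)_0$, and $\omega_{f^p} = 0$.
\end{Lem}

\begin{proof}
The map $\omega_f$ is symmetric.
Subtracting the cocycle identity for $(x,fy,z)$ from the one for $(fx,y,z)$ gives $\omega_f([y,z],x) = \omega_f(y,[z,x])$.
So $\omega_f$ is invariant.
For $g \in k$, we deduce that
\[
\omega_f(g[y,z],x) = \omega_f(y,[gz,x]) = \omega_f(y,[z,gx]) = \omega_f([y,z],gx).
\]
By (A1), for every $\alpha$, one of $\fu_\alpha$ and $\fu_{-\alpha}$ lies in $[\fu,\fu]$.
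Hence $\omega_f(gx,y) = \omega_f(x,gy)$ for all $x,y \in \fu$, and the first assertion follows.

By definition, $\omega_{fg}(x,y) = \omega_f(gx,y) + \omega_g(x,fy)$.
Induction on $j$ now gives $\omega_{f^j}(x,y) = \omega_f(jf^{j-1}x,y)$, which vanishes for $j = p$.
\end{proof}

\subsection{Proof of the Lie algebra criterion}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
Assume that $H_2(\fu/k^p)_0 \neq 0$.
There is then a graded central extension $0 \to k^p \to \mathfrak{e} \to \fu \to 0$ of Lie algebras over $k^p$, whose kernel has weight zero and lies in $[\mathfrak{e},\mathfrak{e}]$.
The algebra $\mathfrak{e}$ has class less than $p$ and is generated by its spaces of nonzero weight.
The lattice $A_p$ acts on $\mathfrak{e}_\alpha$ by the scalars $\alpha(a) \in k^p$.
So $A_p \ltimes \exp(\mathfrak{e})$ is a compactly generated central extension of $A_p \ltimes U(k)$ by $k^p$.
Dividing by the ring of integers of $k^p$, we see that (iii) fails.

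Conversely, assume that $H_2(\fu/k^p)_0 = 0$.
By Lemma \ref{lem:cover}, it suffices to prove that $K = \ker \pi$ is trivial.
By Theorem \ref{thm:amalgam}, $\Gamma$ has class less than $p$, so it corresponds to a Lie ring $\fg$, which is a central extension of $\fu$ by $K$.
For $\alpha \neq 0$, let $\fg_\alpha$ be the copy of $\fu_\alpha$ given by the root groups of $\Gamma$.
Let $\fg_0$ correspond to $Z$.
Then $\fg = \bigoplus_\alpha \fg_\alpha$ and $K \subset \fg_0$.

\medskip
\textbf{Claim:} we have $[\fg_\alpha,\fg_\beta] \subset \fg_{\alpha+\beta}$.

This is clear if $\alpha + \beta = 0$.
If one of the weights is zero, it holds because $Z$ acts through $\pi$ on the root groups.
If the weights are nonzero and their rays are not opposite, it holds inside some $U_C$.

In the remaining case, $\alpha$ and $\beta$ lie on opposite rays of a line $\ell$, and $\alpha+\beta \neq 0$.
We may assume that the ray of $\alpha$ is not principal.
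By Lemma \ref{lem:line}(3), $\fu_\alpha$ is spanned by brackets $[x',x'']$ of elements whose weights $\alpha',\alpha''$ lie outside $\ell$.
Two weights outside $\ell$ whose sum is a nonzero point of $\ell$ do not lie on opposite rays, so $\fg_\alpha$ is spanned by the same brackets.
For $y \in \fg_\beta$, we have
\[
[[x',x''],y] = [[x',y],x''] + [x',[x'',y]] .
\]
The inner brackets on the right involve one weight outside $\ell$ and one on $\ell$.
The outer ones involve two weights outside $\ell$ with sum $\alpha+\beta$.
All of them fall under the previous case, and the claim follows.

\medskip
Since $K$ is central, the bracket of $\fg$ induces an additive cocycle $\omega : \fu \times \fu \to \fg$.
The $\omega_f$ take their values in $K \subset \fg_0$.
By the claim, they vanish on pairs of weights with nonzero sum.
By Lemma \ref{lem:forms}, $\omega$ factors through the exterior square $\Lambda^2_{k^p}\fu$.

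The ring $\fg$ is generated by the $\fg_\alpha$ with $\alpha \neq 0$, so $\omega$ maps $(\Lambda^2_{k^p}\fu)_0$ onto $\fg_0$.
An element mapped into $K$ is a cycle, hence a boundary by assumption, and $\omega$ vanishes on boundaries.
Thus $K = 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Killing}]
Assume that $H_2(\fu)_0 = 0$ and $\Kill(\fu)_0 = 0$.
Let $\omega : \fu \times \fu \to k^p$ be a $k^p$-bilinear cocycle of weight zero.
By Lemma \ref{lem:forms}, all the $\omega_f$ vanish.
So $\omega$ factors through $(\Lambda^2_k \fu)_0$, where it vanishes on boundaries, hence on cycles.
Thus $H_2(\fu/k^p)_0 = 0$, and Theorem \ref{thm:Lie} applies.

Conversely, assume that $H_2(\fu/k^p)_0 = 0$.
Its quotient $H_2(\fu)_0$ vanishes too.
Suppose that $\fu = \fu' \otimes_{k^p} k$ and that $\Kill(\fu)_0 \neq 0$.
Then $\fu$ has a nonzero invariant symmetric bilinear form $\kappa$ of weight zero that is defined over $k^p$.
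Let $\partial$ denote both the derivation $d/d\varpi$ of $k$ and the derivation $\mathrm{id} \otimes \partial$ of $\fu$.
The quotient $k/\partial k$ has dimension $1$ over $k^p$.
Put
\[
\omega(x,y) = \kappa(x,\partial y) \bmod \partial k .
\]
This is a $k^p$-bilinear cocycle of weight zero, because
\[
\kappa(x,\partial y) + \kappa(y,\partial x) = \partial\,\kappa(x,y)
\quad\text{and}\quad
\sum_{\text{cyclic}} \kappa([x,y],\partial z) = \partial\,\kappa([x,y],z).
\]
The map $\omega_\varpi$ is the class of $-\kappa$, which is nonzero since $\kappa$ takes every value in $k$.
For a coboundary, all the $\omega_f$ vanish.
So $\omega$ is not a coboundary, a contradiction.
\end{proof}

\subsection{Examples}

\begin{Ex}\label{ex:second}
Let $\fu$ be the free nilpotent Lie algebra of class $3$ on $x_1,x_2,x_3$, divided by the brackets $[x_i,[x_i,x_j]]$.
Let $S = \mathbb{G}_m^2$ act on the $x_i$ by characters that generate $X$ and have sum zero, and put $G = S \ltimes \exp(\fu)$.
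This is Abels's second group, defined over $\ZZ[1/6]$.
It satisfies (A1) and (A2), so it is compactly presented over every $p$-adic field; see \cite[5.7.4]{Abels} and the introduction of \cite{CT17}.

There is a symmetric bilinear form of weight zero with $\kappa([x,y],z) = \det(x,y,z)$, where the determinant is taken in $\fu/[\fu,\fu]$.
It pairs $x_i$ with $[x_j,x_l]$ and vanishes on the other pairs of homogeneous components.
It is invariant and nonzero in every characteristic.
By Corollary \ref{cor:Killing}, if $k$ has characteristic at least $5$, then $G(k)$ is compactly generated but not compactly presented.
\end{Ex}

\begin{Ex}\label{ex:wound}
Assume that $p \geq 5$.
Let $U_1$ be the group of upper unitriangular $4 \times 4$ matrices, with the action of the torus $S_1 = \{\mathrm{diag}(1,*,*,1)\}$.
Its Lie algebra satisfies (A1).
In weight zero, the exterior square is spanned by $e_{12} \wedge e_{24}$ and $e_{13} \wedge e_{34}$, and their difference, which spans the cycles, is a boundary; so (A2) holds.
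By invariance, the products $e_{12} \cdot e_{24}$, $e_{13} \cdot e_{34}$ and $e_{14} \cdot e_{14}$ vanish in the Killing module.
Corollary \ref{cor:Killing} thus recovers the known fact that $(S_1 \ltimes U_1)(k)$ is compactly presented.

Let $W$ be a smooth closed subgroup of the centre $\mathbb{G}_a^d$ of $U_1^d$, and put $G = S_1^d \ltimes (U_1^d/W)$.
Here $V = U_1(k)^d/W(k)$ is open in $U(k)$, with quotient $H^1(k,W)$.
So $G(k)$ is compactly presented if, and only if, $H^1(k,W)$ is finite and $W(k)$ is compact.
For connected $W$, the latter means that $W$ is $k$-wound, by Oesterl\'e's theorem \cite[VI.1]{Oesterle}.

(1) Take $d=1$ and $W = \ZZ/p\ZZ$.
Then $H^1(k,W)$ is infinite.
So compact presentability is not preserved by \'etale isogenies.

(2) Let $k' = k^{1/p}$ and $W = R_{k'/k}(\mathbb{G}_m)/\mathbb{G}_m$.
This smooth commutative group is killed by $p$, so it embeds in some $\mathbb{G}_a^d$ \cite[B.1.13]{CGP}.
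The group $W(k) = k'^\times/k^\times$ is compact, and $H^1(k,W) = \mathrm{Br}(k'/k)$ has order $p$.
Hence $G(k)$ is compactly presented.
Over $k'$, the group $W$ is split of dimension $p-1$, so $G(k')$ is not compactly presented, although the maximal split torus and its weights have not changed.
\end{Ex}

\end{document}
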